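\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wave equations with two combined nonlinearities]
{A short proof of global existence for wave equations with two combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidano, Wang and Yokoyama found the exact range of $(p,q)$ for which
$\pt^2u-\Delta u=|\pt u|^p+|u|^q$ has global small solutions in two and three space dimensions. We give a short, self-contained proof of their theorem, under weaker assumptions on the data. The proof uses only translations and rotations, an elementary trace inequality, and Sobolev's inequality on shells of unit thickness. It covers the whole range at once, including the critical curve. The same estimates give their lifespan bounds, and also the optimal bound $\exp(c\ep^{-q(q-1)})$ when $q\le p$ is the Strauss exponent.
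\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nlw}
\Box u:=\pt^2u-\Delta u=|\pt u|^p+|u|^q,\qquad u(0)=\ep f,\quad \pt u(0)=\ep g,
\end{equation}
for $t>0$, $x\in\R^n$, $n=2,3$, and small $\ep$. One asks for which powers the solution is global, and how long it lives for the other powers.

Each nonlinear term has its own critical power. For $\Box v=|v|^q$ it is the Strauss exponent $q_c$, the positive root of
\[
(n-1)q^2-(n+1)q-2=0.
\]
Global existence for $q>q_c$ is due to John \cite{Jo} when $n=3$ and to Glassey \cite{Gl} when $n=2$. For $\Box w=|\pt w|^p$ it is the Glassey exponent $p_c=1+2/(n-1)$, and global existence for $p>p_c$ was proved by Hidano and Tsutaya \cite{HT} and by Tzvetkov \cite{Tz}.

Han and Zhou \cite{HZ} discovered that the sum of two supercritical terms can still cause blow up, namely when $(q-1)((n-1)p-2)<4$. Hidano, Wang and Yokoyama \cite{HWY} then showed that there is no further obstruction. In particular, small solutions are global on the critical curve $(q-1)((n-1)p-2)=4$ when $p>p_c$ and $q>q_c$. Our purpose is to give a simpler proof of their theorem.

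Let $Z$ be the family of the vector fields $\pa_i$ and $\Omega_{kl}=x_k\pa_l-x_l\pa_k$ on $\R^n$, and let $Z^\alpha$ denote a product of $|\alpha|$ of them. With $s_d=1/2-1/q$, put
\begin{gather*}
\|(u_0,u_1)\|_{\cH}=\|u_0\|_{\dot H^1\cap\dot H^{s_d}}+\|u_1\|_{L^2\cap\dot H^{s_d-1}},\\
M=\sum_{|\alpha|\le2}\|(Z^\alpha f,Z^\alpha g)\|_{\cH}.
\end{gather*}
A \emph{solution} on $[0,T)$ is a function $u$ with $\pa u=(\pt u,\nabla u)\in C([0,T);H^2)$ that satisfies \eqref{nlw} in the sense of distributions.

\begin{theorem}\label{thm-1}
Let $n=2,3$, $M<\infty$, and
\begin{equation}\label{region}
q>q_c,\qquad p>p_c,\qquad (q-1)((n-1)p-2)\ge4 .
\end{equation}
There is $\ep_0>0$, depending only on $n,p,q$ and an upper bound for $M$, such that \eqref{nlw} has a unique global solution for every $\ep\in[0,\ep_0)$.
\end{theorem}

This contains \cite[Theorem 1.1]{HWY}, where the assumption is
\[
\Lambda:=\sum_{|\beta|\le2,\ |\alpha|\le\min(2,|\beta|+1)}
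\|(x^\alpha\nabla^\beta f,x^\alpha\nabla^\beta g)\|_{\cH}<\infty .
\]
Indeed, a product of at most two fields from $Z$ is a linear combination of operators $x^\alpha\nabla^\beta$ with $|\alpha|\le|\beta|\le2$, so $M\le C\Lambda$. Moreover, our uniqueness class contains the solution space of \cite{HWY}.

With one more lemma, the method also gives the lifespan outside \eqref{region}.

\begin{theorem}\label{thm-2}
Let $n=2,3$, $p,q\ge2$, $q>2/(n-1)$ and $M<\infty$. There are $\ep_0,c>0$, depending only on $n,p,q$ and an upper bound for $M$, such that for $\ep\in(0,\ep_0)$ the problem \eqref{nlw} has a unique solution on $[0,T)$, where
\[
T=\begin{cases}
c\,\ep^{-\frac{2(p-1)}{2-(n-1)(p-1)}}, & q\ge2p-1,\ p<p_c,\\
\exp(c\,\ep^{-(p-1)}), & q\ge2p-1,\ p=p_c,\\
c\,\ep^{-\frac{2p(q-1)}{2(q+1)-(n-1)p(q-1)}}, & p\le q\le2p-1,\ (q-1)((n-1)p-2)<4,\\
c\,\ep^{-\frac{2q(q-1)}{2(q+1)-(n-1)q(q-1)}}, & q\le p,\ q<q_c,\\
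\exp(c\,\ep^{-q(q-1)}), & q\le p,\ q=q_c.
\end{cases}
\]
\end{theorem}

The first four lines are those of \cite[Theorem 1.2]{HWY}. In the last case that theorem gives $\exp(c\ep^{-(q-1)})$, and the bound above was conjectured there. Dai, Fang and Wang \cite{DFW} proved it for $n=3$ and more rapidly decaying data, and obtained $\exp(c\ep^{-(q-1)^2/2})$ for $n=2$. To our knowledge the last line is new for $n=2$. All five lines match the known upper bounds recalled in \cite[Section 1]{HWY}.

\begin{remark}
We do not reprove those upper bounds. Nor do we discuss the supplementary estimates for boosts and scaling of $u$ in \cite[Sections 4 and 5]{HWY}, since these fields play no role here.
\end{remark}

We now compare the two proofs. The one in \cite{HWY} uses all of Klainerman's vector fields. It estimates each nonlinear term in two norms, separately for $|x|\les t$ and $|x|\gtrsim t$, by means of Klainerman--Sobolev and fractional trace inequalities. The initial values of the commuted solution need their own nonlinear estimate, and the range \eqref{region} is split into three cases according to the growth of the $\dot H^{s_d}$ norm.

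We instead cut space into shells of unit thickness and measure the forcing term in one norm: we add its $L^1_tL^2_x$ norms over the shells with $|x|\approx R$, and require the sum to be $O(R^{-\ka})$. A single product estimate on a shell then handles both nonlinear terms. The linear estimate holds for $0<\ka<1/q$, and the two nonlinear terms give one more inequality each. The condition \eqref{region} says exactly that some $\ka$ satisfies them all. Since we take a supremum over $R$ and not a sum, the last two inequalities need not be strict, so the critical curve needs no extra work. Our vector fields contain neither $t$ nor $\pt$, so there is nothing to prove about the initial values.

The individual tools are known. Combining the trace lemma with local energy decay is the idea behind the weighted Strichartz estimates of Fang and Wang \cite{FW} and of Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ}. The use of local energy together with Sobolev's inequality on unit shells goes back to Keel, Smith and Sogge \cite{KSS}. Related arguments treat the Glassey problem in \cite{HWY12,Wa15} and the Strauss problem in \cite{LMSTW,Wa17}. A supremum over dyadic scales at the critical regularity is familiar from self-similar solutions \cite{Pl}. The space $\cH$ and the idea of allowing power growth are taken from \cite{HWY}. What we add is the norm that serves both nonlinear terms, and the form \eqref{lin-u} of the linear estimate, which permits the supremum. All the estimates we need are proved below from Plancherel's theorem, the energy inequality and the classical Sobolev embeddings.

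Section \ref{sec-2} contains these estimates and Section \ref{sec-3} the fixed point argument. Theorem \ref{thm-1} follows in Section \ref{sec-4}. Section \ref{sec-5} is needed only for Theorem \ref{thm-2}.

\subsection{Notation}
Put $m=(n-1)/2$. We always assume $p,q\ge2$ and $1/q<m$, which is true under \eqref{region}. After rescaling $\ep$ we may also assume $M\le1$.

The letters $R,S$ run over $1,2,4,\dots$, and in sums $\la$ runs over $2^{\mathbb Z}$. We write $|D|=\sqrt{-\Delta}$, and $P_\la$ is the Fourier multiplier given by the indicator of $\{\la/2<|\xi|\le\la\}$. Let $\mu(\rho)=\min(1,\rho)^m$. Since $0<1/q<m$,
\begin{equation}\label{geom}
\sum_\la(\la S)^{-1/q}\mu(\la S)\les1 .
\end{equation}

We work on $[0,T)$ with $1\le T\le\infty$ and set $R_T=\min(R,T)$. For Theorem \ref{thm-1} one may take $T=\infty$ and $R_T=R$ throughout. With the shells $A_j=\{j-1\le|x|<j\}$, $j\ge1$, define
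\[
[v]_{\si,R}=\Big(\sum_{R\le j<2R}\int_0^T\|v(t)\|_{L^2(A_j)}^\si\,dt\Big)^{1/\si},\qquad 1\le\si<\infty .
\]
We write $Z^{\le k}v$ for the vector of all $Z^\alpha v$ with $|\alpha|\le k$. Constants implied by $\les$ depend only on $n$ and the exponents, unless we say otherwise.

\section{Preliminaries}\label{sec-2}

We begin with the trace inequality. The local energy estimate is the same inequality read on the Fourier side.

\begin{proposition}[Trace and local energy]\label{prop-trace}
Let $\phi\in L^2(\R^n)$, with $\hat\phi$ supported in $\{|\xi|\le\la\}$. For all $\la,r>0$,
\begin{align}
\|\phi\|_{L^2(|x|=r)}&\les\la^{1/2}\mu(\la r)\|\phi\|_{L^2},\label{trace}\\
\|e^{\pm it|D|}\phi\|_{L^2([0,T)\times\{|x|<r\})}&\les\min(r,T)^{1/2}\mu(\la r)\|\phi\|_{L^2}.\label{LE}
\end{align}
\end{proposition}

\begin{proof}
Integrating along rays from $r$ to infinity gives
\[
r^{n-1}\int_{\Sp^{n-1}}|\phi(r\omega)|^2d\omega
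\le2\int_{|x|>r}|\phi||\nabla\phi|\,dx\le2\la\|\phi\|_{L^2}^2,
\]
which is \eqref{trace} for $\la r\ge1$. For $\la r\le1$ use $\|\phi\|_{L^\infty}\les\|\hat\phi\|_{L^1}\les\la^{n/2}\|\phi\|_{L^2}$.

The last bound also gives $\|e^{\pm it|D|}\phi\|_{L^2(|x|<r)}\les\mu(\la r)\|\phi\|_{L^2}$ for each $t$, and hence \eqref{LE} when $T\le r$. For $T>r$, let $G\in C_0^\infty(\R\times\{|x|<r\})$ have space-time Fourier transform $\tilde G$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\Big|\iint e^{\pm it|D|}\phi\;\overline G\,dx\,dt\Big|^2
\les\|\phi\|_{L^2}^2\int_0^\la\|\tilde G(\pm\tau,\cdot)\|_{L^2(|\xi|=\tau)}^2\,d\tau .
\]
The Fourier transform of $\tilde G(\pm\tau,\cdot)$ is supported in the ball of radius $r$. By \eqref{trace}, the last integrand is therefore $\les r\mu(\la r)^2\|\tilde G(\pm\tau,\cdot)\|_{L^2(\R^n)}^2$. So the integral is $\les r\mu(\la r)^2\|G\|_{L^2}^2$, and \eqref{LE} follows by duality.
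\end{proof}

Next we consider the linear problem
\begin{equation}\label{lin}
\Box u=F\in L^1([0,T);L^2),\qquad (u,\pt u)(0)=(u_0,u_1),\qquad E:=\|(u_0,u_1)\|_{\cH}<\infty .
\end{equation}
Its solution is
\[
u(t)=\cos(t|D|)u_0+\frac{\sin(t|D|)}{|D|}u_1+\int_0^t\frac{\sin((t-s)|D|)}{|D|}F(s)\,ds .
\]
For each $t$ we have $u(t)\in\dot H^{s_d}$, so $u(t)=\sum_\la P_\la u(t)$ in $L^2_{\rm loc}$.

\begin{proposition}[Linear estimates]\label{prop-lin}
The solution of \eqref{lin} satisfies, for every $R$,
\begin{align}
\|\pa u\|_{L^\infty_tL^2_x}+R_T^{-1/p}[\pt u]_{p,R}&\les E+\sum_S[F]_{1,S},\label{lin-du}\\
R_T^{-1/q}[u]_{q,R}&\les E\log(2R)+\sum_S\min(R,S)^{1/q}[F]_{1,S}.\label{lin-u}
\end{align}
\end{proposition}

\begin{proof}
Let $v=e^{\pm it|D|}\phi$ and $\si\ge2$. We have
\[
[v]_{\si,R}^\si\le\sup_{t,\ j<2R}\|v(t)\|_{L^2(A_j)}^{\si-2}\;\|v\|_{L^2([0,T)\times\{|x|<2R\})}^2 .
\]
For general $\phi\in L^2$, bound the first factor by conservation of the $L^2$ norm and the second by \eqref{LE} with $\la\to\infty$. For $\phi=P_\la\phi$, use \eqref{trace} and \eqref{LE}. This gives
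\begin{align}
[v]_{\si,R}&\les R_T^{1/\si}\|\phi\|_{L^2},\label{free1}\\
[v]_{\si,R}&\les R_T^{1/\si}\la^{1/2-1/\si}\mu(\la R)\|\phi\|_{L^2}\qquad\text{if }\phi=P_\la\phi .\label{free2}
\end{align}
Since $\|F\|_{L^1_tL^2_x}\le\sum_S[F]_{1,S}$, the estimate \eqref{lin-du} follows from the energy inequality, \eqref{free1}, and Minkowski's inequality in the formula for $u$.

For \eqref{lin-u}, pair $F(t)$ with $P_\la\psi$, $\psi\in L^2$, and apply \eqref{trace} on each shell. We obtain
\[
\|P_\la F\|_{L^1_tL^2_x}\les\la^{1/2}\sum_S\mu(\la S)[F]_{1,S}.
\]
Hence \eqref{free2} and Minkowski's inequality yield
\begin{equation}\label{piece}
[P_\la u]_{\si,R}\les R_T^{1/\si}\la^{1/q-1/\si}\mu(\la R)\,d_\la,
\end{equation}
where
\[
d_\la=\la^{s_d-1}\|P_\la\pa u(0)\|_{L^2}+\la^{-1/q}\sum_S\mu(\la S)[F]_{1,S}.
\]
Take $\si=q$ and sum over $\la$. The first term of $d_\la$ is $\les E\min(1,\la^{s_d-1})$, so it contributes $\les E\log(2R)$. For the second, use $\mu(\la R)\mu(\la S)\le\mu(\la\min(R,S))$ and \eqref{geom}.
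\end{proof}

The following estimate will be applied to both nonlinear terms.

\begin{proposition}[Powers]\label{prop-power}
For $\si\ge2$ and real-valued $v,w$,
\begin{align}
[Z^{\le2}|v|^\si]_{1,R}&\les R^{-m(\si-1)}[Z^{\le2}v]_{\si,R}^\si,\label{pow1}\\
[|v|^\si-|w|^\si]_{1,R}&\les R^{-m(\si-1)}\big([Z^{\le2}v]_{\si,R}+[Z^{\le2}w]_{\si,R}\big)^{\si-1}[v-w]_{\si,R}.\label{pow2}
\end{align}
\end{proposition}

\begin{proof}
For $j\ge2$, polar coordinates identify $A_j$ with the cylinder $[0,1)\times\Sp^{n-1}$, and $dx\approx j^{2m}dr\,d\omega$. The fields $\Omega_{kl}$ span the tangent spaces of the sphere, and $|\pa_r^iv|\le|\nabla^iv|$. So for $k\le2$ the $H^k$ norm of $v$ on the cylinder is $\les j^{-m}\|Z^{\le k}v\|_{L^2(A_j)}$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ in dimension $n\le3$ give
\[
\|v\|_{L^\infty(A_j)}\les j^{-m}\|Z^{\le2}v\|_{L^2(A_j)},\qquad
\|Zv\|_{L^4(A_j)}\les j^{-m/2}\|Z^{\le2}v\|_{L^2(A_j)}.
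\]
On the unit ball $A_1$ these are the usual Sobolev inequalities. By the chain rule,
\[
|Z^{\le2}|v|^\si|\les|v|^{\si-1}|Z^{\le2}v|+|v|^{\si-2}|Zv|^2,
\]
and so $\|Z^{\le2}|v|^\si\|_{L^2(A_j)}\les j^{-m(\si-1)}\|Z^{\le2}v\|_{L^2(A_j)}^\si$. Summing in $j$ and integrating in $t$ proves \eqref{pow1}. For \eqref{pow2}, use $||v|^\si-|w|^\si|\les(|v|+|w|)^{\si-1}|v-w|$, the $L^\infty$ bound, and H\"older's inequality in $(t,j)$.
\end{proof}

\section{Iteration}\label{sec-3}

We iterate on the forcing term. Two positive sequences $(a_R)$ and $(b_R)$ will record the sizes of $u$ and of $\Box u$ at distance $R$ from the origin. Put
\[
\|F\|_b=\sup_R\,b_R^{-1}[F]_{1,R}.
\]

\begin{proposition}\label{prop-iter}
For each $K\ge1$ there is $\delta=\delta(n,p,q,K)>0$ with the following property. Suppose that $\sum_Sb_S\le K$ and that, for all $R$,
\begin{gather}
[u]_{q,R}\le KR_T^{1/q}a_R\,(E+\|F\|_b)\quad\text{for all solutions of \eqref{lin}},\label{A}\\
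R_T\big(\ep^{p-1}R^{-m(p-1)}+\ep^{q-1}R^{-m(q-1)}a_R^q\big)\le\delta\,b_R .\label{B}
\end{gather}
Then \eqref{nlw} has a unique solution on $[0,T)$, and $\|\pa Z^{\le2}u\|_{L^\infty_tL^2_x}\les K\ep$.
\end{proposition}

\begin{proof}
Here implied constants may depend on $K$. Let $B$ be the set of real-valued $F$ with $\|Z^{\le2}F\|_b\le\ep$, with the distance $\|F-G\|_b$. It is complete. Indeed, a Cauchy sequence converges in $\|\cdot\|_b$, hence in $L^1_tL^2_x$, and a subsequence converges in $L^2$ for almost every $t$. The bound defining $B$ passes to the limit by weak lower semicontinuity and Fatou's lemma.

For $F\in B$, let $u_F$ solve $\Box u_F=F$ with data $(\ep f,\ep g)$, and set
\[
N(F)=|\pt u_F|^p+|u_F|^q .
\]
The fields $Z$ commute with $\pt$ and $|D|$. So $Z^\alpha u_F$ solves \eqref{lin} with forcing term $Z^\alpha F$ and data $\ep(Z^\alpha f,Z^\alpha g)$. By \eqref{lin-du} and \eqref{A},
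\[
[Z^{\le2}\pt u_F]_{p,R}\les\ep R_T^{1/p},\qquad [Z^{\le2}u_F]_{q,R}\les\ep R_T^{1/q}a_R .
\]
For $F,G\in B$, the same bounds hold for $u_F-u_G$, without $Z^{\le2}$ and with $\|F-G\|_b$ in place of $\ep$. Proposition \ref{prop-power} and \eqref{B} now give
\[
\|Z^{\le2}N(F)\|_b\le C\delta\ep,\qquad \|N(F)-N(G)\|_b\le C\delta\|F-G\|_b .
\]
For $\delta=1/(2C)$, the map $N$ is a contraction of $B$. If $F$ is its fixed point, then $u=u_F$ solves \eqref{nlw}. Since $Z^{\le2}F\in L^1_tL^2_x$, we have $\pa Z^{\le2}u\in C([0,T);L^2)$, and \eqref{lin-du} gives the stated bound.

For uniqueness, note that $f$ is bounded, because $f\in\dot H^{s_d}$ and $\nabla f\in H^2$ imply $\hat f\in L^1$. So for any solution, $\pt u$ and $u=\ep f+\int_0^t\pt u$ are bounded on compact time intervals. On such an interval, the difference $w$ of two solutions has zero data and satisfies $\|\Box w(t)\|_{L^2}\le C'(\|w(t)\|_{L^2}+\|\pt w(t)\|_{L^2})$. The energy inequality and Gronwall's lemma give $w=0$.
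\end{proof}

\section{Global existence}\label{sec-4}

\begin{proof}[Proof of Theorem \ref{thm-1}]
The three conditions in \eqref{region} can be rewritten, in the same order, as
\[
\frac2{q-1}-m<\frac1q,\qquad 0<m(p-1)-1,\qquad \frac2{q-1}-m\le m(p-1)-1 .
\]
Thus they hold exactly when there is a number $\ka$ with
\begin{equation}\label{kappa}
0<\ka<\frac1q,\qquad \frac2{q-1}-m\le\ka\le m(p-1)-1 .
\end{equation}
Fix such a $\ka$, and apply Proposition \ref{prop-iter} with
\[
T=\infty,\qquad a_R=R^{1/q-\ka},\qquad b_R=R^{-\ka}.
\]
The first part of \eqref{kappa} gives $\sum_Sb_S\les1$ and
\[
\log(2R)+\sum_S\min(R,S)^{1/q}S^{-\ka}\les R^{1/q-\ka},
\]
so \eqref{A} follows from \eqref{lin-u}, with $K=K(n,p,q)$. By the second part of \eqref{kappa}, the left side of \eqref{B} equals
\[
\ep^{p-1}R^{1-m(p-1)}+\ep^{q-1}R^{2-m(q-1)-q\ka}\le(\ep^{p-1}+\ep^{q-1})R^{-\ka}.
\]
Hence \eqref{B} holds for small $\ep$.
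\end{proof}

\begin{remark}
On the critical curve $\ka$ is unique, and $1/2-\ka=n/2-2/(q-1)$ is the scale invariant regularity for $\Box u=|u|^q$. Our bound for $R^\ka[|\pt u|^p]_{1,R}$ is then the same for every $R$. A sum over $R$ would diverge, while the supremum is finite.
\end{remark}

\section{Long time existence}\label{sec-5}

To reach the endpoint $\ka=1/q$ we must remove the logarithm from \eqref{lin-u}. The next lemma does this by a standard real interpolation argument (compare \cite{BL} and \cite[Section 2]{HWY}), which we write out.

\begin{lemma}\label{lem-end}
If $q>2$, the solution of \eqref{lin} satisfies
\begin{equation}\label{end}
R_T^{-1/q}[u]_{q,R}\les E+\Big(\sum_SS\,[F]_{1,S}^q\Big)^{1/q}.
\end{equation}
If $F=0$, this also holds for $q=2$.
\end{lemma}

\begin{proof}
For $q=2$ and $F=0$ we have $s_d=0$, and the claim is \eqref{free1}. Let $q>2$ and $h_\la(t,j)=\|P_\la u(t)\|_{L^2(A_j)}$. By telescoping,
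\[
\Big(\sum_\la h_\la\Big)^q\le q\sum_\la h_\la\Big(\sum_{\la'\le\la}h_{\la'}\Big)^{q-1}.
\]
Sum over $R\le j<2R$ and integrate in $t$. Apply the Cauchy--Schwarz and Minkowski inequalities, and then \eqref{piece} with $\si=2$ and $\si=2q-2$. With $\eta=\frac1q-\frac1{2q-2}>0$ we have $(q-1)\eta=\frac12-\frac1q$, so
\[
[u]_{q,R}^q\les R_T\sum_\la d_\la\Big(\sum_{\la'\le\la}(\la'/\la)^\eta d_{\la'}\Big)^{q-1}\les R_T\sum_\la d_\la^q
\]
by the inequalities of H\"older and Young. The first term of $d_\la$ has $\ell^2$ norm $\les E$. The second is the convolution over $2^{\mathbb Z}$ of $S^{1/q}[F]_{1,S}$ with the summable kernel in \eqref{geom}. This proves \eqref{end}.
\end{proof}

We turn to Theorem \ref{thm-2}, taking $\ep_0\le1$ so small that $T\ge1$. Let $0\le\ka\le1/q$ and $a_R=R_T^{1/q-\ka}$. Both $a_R$ and $R^{1/q}/a_R$ are nondecreasing and at least $1$, so
\[
\min(R,S)^{1/q}\le a_R\,S^{1/q}/a_S .
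\]
Apply Lemma \ref{lem-end} to the free part of $u$ and \eqref{lin-u} to the Duhamel part. We see that $\sum_Sb_S\le1$ and that \eqref{A} holds with a fixed $K=K(n,p,q)$, for any sequence $(b_S)$ with
\begin{equation}\label{sum}
\sum_SS^{1/q}b_S/a_S\le1 .
\end{equation}
When $q>2$ we take $K$ to be also at least the constant in \eqref{end}. Let $\delta$ be given by Proposition \ref{prop-iter}, and \emph{define} $b_R$ by equality in \eqref{B}. For $S\le T$ we then have
\begin{gather*}
\delta\,S^{1/q}b_S/a_S=(\ep S^{\theta_1})^{p-1}+(\ep S^{\theta_2})^{q-1},\\
\theta_1=\frac{1+\ka}{p-1}-m,\qquad \theta_2=\frac2{q-1}-\ka-m .
\end{gather*}
For $S>T$, these two terms take their values at $S=T$, multiplied by $(T/S)^{m(p-1)-1/q}$ and $(T/S)^{m(q-1)-1/q}$ respectively. Both exponents are positive, since $m>1/q$. Put $\theta=\max(\theta_1,\theta_2)$. It follows that \eqref{sum} holds, and the solution exists on $[0,T)$, if $c$ and $\ep$ are small and
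\begin{equation}\label{life}
T=c\,\ep^{-1/\theta}\ \text{ when }\theta>0,\qquad
T=\exp(c\,\ep^{1-\min(p,q)})\ \text{ when }\theta=0 .
\end{equation}
It remains to choose $\ka$.

\subsection{Case 1: $q\ge2p-1$}
Take $\ka=0$. Then $\theta=\theta_1=\frac1{p-1}-m$, which is positive for $p<p_c$ and zero for $p=p_c$. So \eqref{life} gives the first two lines of the theorem.

\subsection{Case 2: $p\le q\le2p-1$}
Take $\ka=\frac{2p-q-1}{p(q-1)}$, which lies in $[0,1/q]$. Then $\theta_1=\theta_2=\frac{q+1}{p(q-1)}-m$. This is positive exactly when $(q-1)((n-1)p-2)<4$, and \eqref{life} gives the third line.

\subsection{Case 3: $q\le p$}
Take $\ka=1/q$, so that $a_R=1$ and $\theta=\theta_2=\frac{q+1}{q(q-1)}-m$. For $q<q_c$ this is positive, and \eqref{life} gives the fourth line.

For $q=q_c>2$ we verify \eqref{A} by \eqref{end}, in place of \eqref{sum}. Now $m(p-1)\ge m(q-1)=1+1/q$, so $b_S\les\ep^{q-1}S_TS^{-1-1/q}$. Therefore
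\[
\sum_Sb_S\les\ep^{q-1},\qquad
\sum_SS\,b_S^q\les\ep^{q(q-1)}\sum_S(S_T/S)^q\les\ep^{q(q-1)}\log(2T).
\]
Both sums are at most $1$ when $T=\exp(c\ep^{-q(q-1)})$ and $c,\ep$ are small. Proposition \ref{prop-iter} then gives the last line, and Theorem \ref{thm-2} is proved.\qed

\end{document}
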